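# The critical threshold of the one-dimensional vectorial Deffuant model

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the vectorial Deffuant model, every site of $\mathbb Z$ holds binary opinions on $F$ issues, and neighbors copy each other one issue at a time provided they disagree on at most $\theta$ issues. For uniformly random initial opinions, Lanchier and Scarlatos proved coexistence when $F\ge 4\theta-1$ and clustering when $F\le\theta+1$. The transition was conjectured to occur near $\theta=F/2$. We prove this conjecture to leading order in $F$. The system coexists when $\theta\le F/3$ or $\theta\le F/2-12\sqrt F$, and for every $\epsilon>0$ it clusters when $\theta\ge(1/2+\epsilon)F$ and $F$ is large.

## 1. Introduction

In the voter model on the integers [4, 9], any two sites agree with probability tending to one. Axelrod [2] and Deffuant et al. [5] proposed models in which neighbors that differ too much stop influencing each other. The basic question is then how much tolerance consensus requires. For the scalar Deffuant model on $\mathbb Z$ with uniform opinions in $[0,1]$, the critical confidence threshold is one half [7, 11]. This paper answers the same question, to leading order, when opinions are binary vectors.

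**Model description** – Fix integers $F,\theta\ge1$. The state at time $t$ is a map $\eta_t:\mathbb Z\to\{0,1\}^F$. Each site picks a random neighbor at rate one. If their Hamming distance lies between $1$ and $\theta$, the site copies one coordinate, chosen uniformly among those where they differ. Throughout, the initial opinions are independent and uniform on $\{0,1\}^F$.

**Main results** – The system **clusters** if $P(\eta_t(x)=\eta_t(y))\to1$ for all $x,y$. It **coexists** if, almost surely, each site changes finitely often and the limiting configuration contains all $2^F$ opinions.

Lanchier and Scarlatos [13] proved coexistence for $F\ge4\theta-1$ and clustering for $F\le\theta+1$. They also stated the conjecture, which goes back to the simulations in [1], that the critical threshold is approximately $F/2$. In [14] they studied a different dynamics on the hypercube, where the whole opinion vector is copied at once. For that dynamics they obtained fixation when $F>3\theta$, or when $F/\theta>2$ and $\theta$ is large, and fluctuation when $F\le\theta+1$. We know of no clustering result with $F>\theta+1$ for either dynamics.

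**Theorem 1** – The system coexists if $F\ge3\theta$ or $\theta\le F/2-12\sqrt F$.

As in [3, 12, 13], the proof compares the supply of moving particles with the number needed to remove the obstacles. Symmetry was used to control the first collision with an obstacle in [13], and successive collisions for the other dynamics in [14]. Here we condition on the whole sequence of collisions. A balance per edge, in the spirit of the energy argument in [7], replaces large deviation estimates.

**Theorem 2** – For every $\epsilon>0$ there is $F_0$ such that the system clusters whenever $F\ge F_0$ and $\theta\ge(1/2+\epsilon)F$.

Let $\theta_-(F)$ be the smallest threshold without coexistence and $\theta_+(F)$ the largest threshold without clustering. The two theorems give
$$\lim_{F\to\infty}\theta_-(F)/F=\lim_{F\to\infty}\theta_+(F)/F=1/2.$$
Our $F_0$ is very large. We do not prove monotonicity in $\theta$, and a window of width $o(F)$ around $F/2$ remains undecided.

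To prove Theorem 2, we first show that obstacles are rare up to a time polynomial in $F$. After that time, an isolated group of obstacles loses a member, with high probability, whenever time is multiplied by a suitable factor. A Peierls argument across scales then rules out permanent obstacles. This last step is inspired by the stability arguments of Toom [18] and Gács [6]. Section 2 sets up the particle picture, and Sections 3 and 4 prove the two theorems.

## 2. Coupling with annihilating random walks

We use the coupling of [13, 15]. Encode the $i$th coordinate of $\eta_t(x)$ as $\sigma^i_t(x)=\pm1$. An edge $e$ carries a particle at **level** $i$ if its endpoints disagree on issue $i$. Let $\xi_t(e)$ be the set of occupied levels and $\zeta_t(e)=|\xi_t(e)|$ the size of the pile. The sets $\xi_0(e)$ are independent and uniform. An edge is a **blockade** if $\zeta>\theta$, **live** if $\zeta\le\theta$, and **busy** if $1\le\zeta\le\theta$.

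In the graphical construction [8], each edge has two Poisson clocks of rate $1/2$, pointing left and right, with independent uniform marks. When a clock of a busy edge rings, the mark selects one of its particles uniformly. That particle jumps in the direction of the clock, flipping the spin it crosses. Two particles on the same edge and level annihilate. A live edge turning into a blockade is a **formation**, and the reverse transition is a **break**.

We add a bookkeeping device. Each edge carries $\min(\zeta,\theta)$ **tokens**. On a live edge they are identified with the particles and called **active**. On a blockade they are **frozen**. A jumping token is killed on arrival in three cases:

- it lands on a blockade;
- it causes a formation;
- it annihilates on a live edge, in which case its partner is killed too.

Tokens are never created, and *every break and every formation kills a token*. By translation invariance, $E\min(\zeta_t(e),\theta)$ decreases at the mean rate of killing at $e$. Hence
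$$E(\text{number of tokens ever killed at }e)\le E\min(\zeta_0(e),\theta).\tag{1}$$

An active token jumps symmetrically at rate $1/\zeta\in[1/F,1]$. Meyer's theorem [17] states that counting processes with continuous compensators and no common jumps, each time-changed by its compensator, become independent Poisson processes. So, given the past at a stopping time, the tokens follow independent rate one simple random walks, run at speed $1/\zeta$ while active and at speed zero while frozen. We call these their **free walks**.

## 3. Proof of Theorem 1

Given a deterministic sequence of levels $i_1,i_2,\dots$ and a uniform random set $\xi$ of levels, let
$$\zeta^{(k)}=|\xi\,\triangle\,\{i_1\}\,\triangle\cdots\triangle\,\{i_k\}|,\qquad H=\inf\{k\ge0:\zeta^{(k)}\le\theta\}.$$

**Lemma 3** – If $EH\ge E\min(\zeta^{(0)},\theta)$ for every sequence, then the system coexists.

*Proof.* Consider the process in which the clocks of $e$ are disabled. The sequence of levels of the particles that jump onto $e$, extended arbitrarily if it is finite, is independent of $\xi_0(e)$. This process agrees with the true one until $e$ is live.

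Suppose that $e$ is almost surely live at some time. By the first such time, $H$ tokens have been killed at $e$. With positive probability, $e$ is initially live and an annihilation occurs there. The mean number of tokens killed at $e$ therefore strictly exceeds $EH$, which contradicts (1).

By ergodicity, there are infinitely many permanent blockades in both directions. Between two of them there are finitely many tokens, and each jumps finitely often because its free walk is unbounded. So every site fixates. The limit is a translation-equivariant function of independent variables, hence ergodic. Its one-site marginal is uniform by symmetry, so it contains every opinion. $\square$

**Lemma 4** – The hypothesis of Lemma 3 holds if $F\ge3\theta$.

*Proof.* Let $a=P(H>1)=P(\mathrm{Bin}(F-1,1/2)>\theta)$ and $p=\binom{F-2}{\theta}2^{-F}$. For $k\ge2$, the event $H=k$ forces $\zeta^{(k-2)}=\theta+2$ and $\zeta^{(k)}=\theta$, so it has probability at most $p$. Thus
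$$EH\ge P(H>0)+\sum_{j\ge0}(a-jp)_+\ge \frac{3a}2+\frac{a^2}{2p}.\tag2$$
For $(F,\theta)=(3,1)$ the middle expression equals $7/8=E\min(\zeta^{(0)},1)$.

In the other cases we show that the right side of (2) is at least $\theta$. It increases with $F\ge3\theta$. For $(F,\theta)=(4,1)$, $(6,2)$, $(9,3)$, the claim follows from
$$(a,p)=(1/2,\,1/8),\quad(1/2,\,3/32),\quad(163/256,\,35/512).$$
For $(12,4)$ we have $a=743/1024$ and $\theta p=105/512<a^2/2$. This inequality persists along $F=3\theta$. Indeed, raising $\theta\ge4$ by one multiplies $\theta p$ by $3(9\theta^2-1)/(16\theta(2\theta-1))<1$. It also adds $(4b_\theta+b_{\theta-1}-b_{\theta+1})/8>0$ to $a$, where $b_j=P(\mathrm{Bin}(3\theta-1,1/2)=j)$. $\square$

**Lemma 5** – The hypothesis of Lemma 3 holds if $\theta\le F/2-12\sqrt F$.

*Proof.* The difference $\zeta^{(k)}-\zeta^{(l)}$ is a sum of at most $|k-l|$ independent fair signs, so its fourth moment is at most $3(k-l)^2$. Choose $m$ with $F\le2^m<2F$. Expanding $k$ in base two,
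$$\Big\|\max_{k<F}|\zeta^{(k)}-\zeta^{(0)}|\Big\|_4\le\sum_{j=1}^m(3\cdot2^{j-1}4^{m-j})^{1/4}\le8.3\sqrt F.$$
The maximum therefore exceeds $11\sqrt F$ with probability less than $1/3$. Also $P(\zeta^{(0)}\le F/2-\sqrt F)\le1/8$. Hence $P(H\ge F)>1/2$ and $EH>\theta$. $\square$

Theorem 1 follows from Lemmas 3–5.

## 4. Proof of Theorem 2

Fix $\epsilon\in(0,1/2)$ and assume $(1/2+\epsilon)F\le\theta<F$. When $\theta\ge F$ there are no blockades, and only the last paragraph of this section is needed. Constants $c,C>0$ depend only on $\epsilon$, and $F$ is large. We repeatedly use that, for a compensated jump martingale $M$ with jumps at most $a$,
$$\exp(\gamma M_t-\gamma^2\langle M\rangle_t)\ \text{ is a supermartingale when }|\gamma|\le1/a.\tag3$$
For a set $I$ of edges, $N_t(I)$ is its number of blockades and $R_t(I)$ is its number of tokens divided by $\theta$. Note that $N_t(I)\le R_t(I)$.

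**Decoupling and general estimates** – Let $U$ be a finite interval of edges. A **$U$-process** is the dynamics on the endpoints of these edges, with one change. When one of the two outside clocks pointing into $U$ rings, a controller who knows the past may flip one spin of the corresponding end vertex. Entering particles bring new tokens, and exiting tokens disappear.

**Lemma 6** – Let $U_1,\dots,U_n$ be disjoint, nonadjacent intervals. Let $Y_j\ge0$ be a function of the trajectory and clocks of $U_j$ during $[s,t]$. If $EY_j\le p_j(\eta)$ for every $U_j$-process started from $\eta$, then the true process satisfies
$$E\Big(\prod_jY_j\,\Big|\,\mathcal F_s\Big)\le\prod_jp_j(\eta_s).$$

*Proof.* By monotone convergence we may assume $Y_j$ bounded. Let $v_j(r,h)$ be the largest conditional mean of $Y_j$ that a controller can achieve from a history $h$ at time $r$. The rates are bounded and there are finitely many actions, so $v_j$ solves the Bellman equation and the maximum is attained. In particular its initial value is at most $p_j$.

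The true process takes an allowed action at each ring. Hence $v_j$, evaluated along the true history of $U_j$, is a nonnegative supermartingale of finite variation. Different intervals use different clocks, so these supermartingales have no common jumps. Their product is therefore a supermartingale. $\square$

We use this as follows. Suppose that variables $Y$ are attached to space-time windows that split into $D$ classes. Within a class, any two windows must have either disjoint time intervals, or equal time intervals and nonadjacent space intervals. Hölder's inequality and Lemma 6 then give
$$E\exp\Big(\sum Y\Big)\le\prod\big(\sup Ee^{DY}\big)^{1/D}.\tag4$$
The supremum is over controllers and initial states. For windows that start at time zero, we may instead average over the initial state, by independence.

The next three lemmas hold from any initial state. They apply to the true process and to $U$-processes, provided $U$ extends at least $2\ell$, respectively $2L$, beyond the sets in Lemmas 7 and 8.

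**Lemma 7** – Let $V_j$ be finitely many disjoint intervals of $\ell$ edges, and let $c_j\in[0,1]$. Let $J_j$ be the total busy time of the edges of $V_j$ during a period of length $t$. Then
$$E\exp\Big(c\,\ell^{-2}\sum_jc_jJ_j\Big)\le\exp\Big(CF(1+t/\ell^2)\sum_jc_j\Big).$$

*Proof.* Give the vertices weights $\phi$, equal to one on $V_j$ and decreasing linearly to zero over a distance $\ell$. Sum the squared weights of all maximal runs of equal spins, over all levels. This sum lies in $[0,9F\ell^2]$.

Suppose that a particle at $(x,x+1)$ separates runs of weights $a$ and $b$. Its right and left jumps increase the sum by at least, respectively,
$$2\phi(x+1)(a-b)+2\phi(x+1)^2\quad\text{and}\quad2\phi(x)(b-a)+2\phi(x)^2,$$
since merging runs only adds to the sum. Let $Q_j$ accumulate these lower bounds, so that $Q_j\le9F\ell^2$.

Put $B_j=\sum_{(x,x+1)\text{ busy}}(\phi(x)^2+\phi(x+1)^2)$. At each level, the numbers $|a-b|$ add up to at most $6\ell$, so the drift of $Q_j$ is at least $B_j-6F$. The process $\sum c_jQ_j$ has jumps at most $C\ell$ and bracket rate at most $C\ell^2\sum c_jB_j$. Apply (3) with $\gamma=-c/\ell^2$. $\square$

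A **cutoff** at scale $L$ is a function $\phi$ from edges to $[0,1]$, supported in an interval of length $CL$, with first and second differences bounded by $C/L$ and $C/L^2$. Consider the running sum of $\phi(e')-\phi(e)$ over the jumps $e\to e'$ of all tokens, or of a predictable set of tokens. Let $O(\phi)$ be its oscillation over a period of length at most $L^2$.

**Lemma 8** – We have $E\exp(c\,O(\phi))\le e^{CF}$.

*Proof.* The total drift and the bracket are at most $CJ/L^2$, where $J$ is the busy time in and next to the support. Apply (3) and Lemma 7 with $\ell=L$. $\square$

This bound has two uses. First, the sum of $\phi$ over all tokens never increases by more than $O(\phi)$. Second, starting from a stopping time, ignore some specified tokens, and drop each other token when it first visits $\{\phi=1\}$. The number of tokens so dropped is at most $O(\phi)$ plus the number of non-ignored tokens initially in the support.

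**Lemma 9** – Fix two tokens at a stopping time. During the next $v$ units of time, consider the time they spend within distance $d$ of each other with at least one of them active. Its conditional mean is at most $\mu=CF(d+1)\sqrt v$, and it exceeds $2j\mu$ with probability at most $2^{-j}$.

*Proof.* The difference $Z$ of their positions is a martingale with jumps $\pm1$. Its jump rate is at most $2$, and at least $1/F$ while a token is active. The compensator of $|Z-x|$ is the integral of this rate over $\{Z=x\}$, and has mean at most $\sqrt{2v}$. Sum over $|x|\le d$. The tail bound follows by restarting whenever a further $2\mu$ units have accumulated. $\square$

**Blockades at polynomial times** – Set
$$t_0=F^{4000},\quad q=\lceil\log F\rceil,\quad u=q^6,\quad r=q^{13},\quad\rho=q^{14},$$
$$\tau_0=F\rho^8,\quad\tau_1=F^2/q^3,\quad\tau=F^2,\quad h_1=(1/2+\epsilon/4)F,\quad h_2=(1/2+\epsilon/2)F.$$
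Let $m_s(e,j)$ be the number of particles within distance $j$ of $e$.

Let $G_e$ count the rings pointing into $e$ minus the rings of the clocks of $e$. This is a symmetric random walk. While $e$ is busy, its increments bound those of $\zeta(e)$ from above. For $1\le a\le v$,
$$P(G_e\text{ rises by }a\text{ within time }v\text{ somewhere in }[0,3t_0])\le Ct_0e^{-ca^2/v}.\tag5$$

Consider the following properties of a pair $(e,s)$.

- **(S1)** If $s\le\tau_0$, then $\zeta_s(e)<h_2$.
- **(S2)** If $s\ge\tau_0$, $e$ is live during $[s-\tau_0,s)$ and $\zeta_s(e)\ge F^{3/4}$, then $m_s(e,5r)\le(1+\epsilon/4)F$. If moreover $s=\tau_0$, then $m_s(e,5r)\le h_1$.
- **(W1)** If $m_s(e,r)\le h_1$, then $\zeta(e)<h_2$ throughout $[s,s+2\tau]$.
- **(W2)** If $s$ is an integer, $m_s(e,u)\le2F$, and all edges within distance $u$ of $e$ are live during $[s,s+\tau]$, then $\zeta_{s+\tau}(e)\le F/4$.

Tile space-time by **cells** made of $r$ consecutive edges and a time interval $[j\tau,(j+1)\tau)$. A cell is **S-bad** if (S1) or (S2) fails at an edge within distance $5r$ of it, at some nonnegative time in $[(j-3)\tau,(j+1)\tau]$. Define **W-bad** in the same way from (W1) and (W2). The window of either event has time interval $[(j-4)\tau,(j+5)\tau]\cap[0,\infty)$. In space it extends $\rho^{19}$ beyond the cell for S-badness, and $10r$ for W-badness.

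**Lemma 10** – For any controlled process in its window, with uniform initial state if the window starts at time zero, a cell is S-bad with probability at most $\exp(-F^{1/4})$.

*Proof.* We use $F^{o(1)}$ processes: the $G_e$, and the functions $A_j$, $V$, $F\Psi$ defined below. All have jump sizes and jump rates at most $F^{o(1)}$. By (3) and Hoeffding's inequality, the following hold outside an event of the stated probability:

- their martingale parts vary by at most $F^{2/3}$ over every interval of length $\tau_0$ in the window;
- if the window starts at zero, all initial Hamming distances in it are at most $F/2+F^{2/3}$.

Property (S1) follows immediately. In (S2), the bound on $G_e$ shows that $e$ is busy throughout $[s-\tau_0,s)$. We work on this interval and label the edges so that $e=0$.

For $1\le j\le3\rho$, let $A_j=\sum_x(j-|x|)_+\zeta(x)$, which lies in $[0,j^2F]$. If $a(x)$ is the rate of annihilation at $x$, its drift is
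$$-\tfrac12\mathbf 1\{j\text{ not busy}\}-\tfrac12\mathbf 1\{-j\text{ not busy}\}-2\sum_x(j-|x|)_+a(x).\tag6$$
Hence all edges of $[-\rho,\rho]$ are busy except during a total time $C\rho^3F$. Also, the time integral of $\sum_{|x|\le2\rho}a(x)$ is at most $C\rho F$.

Let $V\le C\rho^6F$ be the sum of $(x+2\rho)_+^2(2\rho-y)_+^2$ over all pairs $x<y$ of particles at the same level. Let $\Pi$ count such pairs in $[-\rho,\rho]$. View an annihilation as a move followed by a removal. The summand is convex in each variable, so moves give $V$ a nonnegative drift. This drift is at least $\Pi/F$ when all of $[-\rho,\rho]$ is busy. A removal costs at most $C\rho^5$, and costs nothing outside $[-2\rho,2\rho]$. Thus the integral of $\Pi$ over the times when all of $[-\rho,\rho]$ is busy is at most $C\rho^6F^2$. At some time $s'$, therefore, $\Pi\le CF/\rho^2$.

Let $D$ be the Hamming distance at time $s'$ between the end vertices of $[-\rho,\rho]$. At most $D$ levels have exactly one particle in this interval, so $m_{s'}(e,\rho)\le D+2\Pi$. By (6),
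$$(\rho-5r)\,m_s(e,5r)\le A_\rho(s)\le\rho\,m_{s'}(e,\rho)+F^{2/3}.$$
Hence $m_s(e,5r)\le D+o(F)$, which gives the first part of (S2).

For the second part we show that $D\le F/2+o(F)$ up to time $\tau_0$. Let $D(x,y)$ be the Hamming distance between the opinions at vertices $x$ and $y$. Put
$$w=\rho^9,\quad K=(\log w)^2,\quad f(z)=e^{Kz/F},\quad\phi(x)=e^{-|x|/w},$$
$$\Psi=\sum_{|x|,|y|\le w^2}\phi(x)\phi(y)f(D(x,y)).$$
Suppose that $x$ copies from a neighbor $x'$ across an edge with $\zeta$ particles, and write $z=D(x,y)$ and $z'=D(x',y)$. Then $D(x,y)$ changes by at most one. Its mean change is $(z'-z)/\zeta$ if $y\ne x$, and is smaller than this if $y=x$. Pair this move with $x'$ copying from $x$. Since $f'$ increases and $|z'-z|\le\zeta$,
$$\frac{z'-z}\zeta\big(\phi(x)f'(z)-\phi(x')f'(z')\big)\le|\phi(x)-\phi(x')|\,f'(z).$$
The second-order terms total at most $CK^2\Psi/F^2$. The unpaired boundary terms carry a factor $e^{-w}$ and total at most $1/\tau_0$. So the drift of $\Psi$ is at most $CK\Psi/(Fw)+1/\tau_0$.

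Gronwall's lemma gives $\Psi\le Cw^2e^{K/2}$ up to time $\tau_0$. Hence $D/F\le1/2+C/\log w$. $\square$

**Lemma 11** – For any controlled process in its window, a cell is W-bad with probability at most $\exp(-cq^6)$.

*Proof.* Fix an edge $e$ and a stopping time. On the $2u-1$ edges nearest to $e$, run a zero-range process $Z$ with the same initial piles and the same clocks. In $Z$ there is no threshold and no annihilation, and every ring from outside brings a particle. As long as these edges are live, $\zeta\le Z$.

By the usual correspondence [10], the piles of $Z$ are the gaps between $2u$ particles $Y_1<\dots<Y_{2u}$ performing symmetric simple exclusion on $\mathbb Z$. Here $Z(e)=Y_{u+1}-Y_u-1$. If the initial mass is $m$, these particles start in $[0,m+2u]$.

Liggett's inequality [16, Proposition VIII.1.7] says that, for bounded $f\ge0$, the mean of $\prod_jf(Y_j)$ is at most its value for independent walks. So Hoeffding's bound applies: a set whose expected number of particles is at most $(1-c)u$ contains $u$ or more of them with probability at most $e^{-c'u}$. We deduce
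$$P(Z_v(e)>h_1+\epsilon F/8)\le e^{-cu}\quad\text{if }m\le h_1\text{ and }v\le3\tau,\tag7$$
$$P(Z_\tau(e)>F/4)\le e^{-cu}\quad\text{if }m\le2F.\tag8$$
For (7), the event forces $u$ particles to lie below $-\epsilon F/20$, or $u$ particles to lie above $h_1+2u+\epsilon F/20$. A single walk lies in a given one of these half-lines with probability at most $1/2-c$.

For (8), let $x\in[0,m+2u]$ be a median of the average law of the walks at time $\tau$. By the local limit theorem, each walk has probability at least $c$ of lying in each of the two intervals of length $F/10$ adjacent to $x$. Use the half-lines beyond $x\pm F/10$.

Estimate (8) handles (W2). For (W1), start at the first time in a given unit interval at which $m_s(e,r)\le h_1$, and take $3q^6$ steps of length $F^2/q^6$. We claim that after $j$ steps, all piles within distance $r-ju$ of $e$ are at most $h_1+\epsilon F/8$. If this holds, then by (5) these piles stay below $h_2$ during the next step. They have then been live from the start, so (7) gives the claim for $j+1$. Since $3q^6u<r$, (W1) follows. In all, we used $F^{O(1)}$ estimates, each failing with probability at most $e^{-cq^6}$. $\square$

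**Lemma 12** – For every finite set $\mathcal E$ of edges,
$$E\exp\Big(q\max_{s\le2t_0}N_s(\mathcal E)\Big)\le2^{|\mathcal E|/t_0}.$$

*Proof.* A **life** is born at $e$ at time zero if $\zeta_0(e)\ge h_2$, or later when $e$ becomes a blockade while no life is in progress there. It ends when $\zeta(e)$ next falls below $h_2$. A birth at $(e,s)$ with $s>0$ is **fast** if $\zeta(e)<h_2$ at some time in $[s-\tau_1,s]$, and **slow** otherwise. A slow birth is **regular** if:

1. all other piles within distance $5r$ are below $h_2$ at time $s$;
2. all piles at distance between $2r$ and $3r$ stay below $h_2$ during $[s,s+2\tau]$;
3. some edge within distance $u$ is a blockade at some time in $[s-2\tau,s)$.

*Slow births in cells that are neither S-bad nor W-bad are regular.* By (S2), the other edges within distance $5r$ carry fewer than $F/2$ particles in total. This gives 1, and then (W1) gives 2.

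For 3, suppose first that $s\le\tau_0+2\tau$. Then $m_{\tau_0}(e,r)\le h_1$: either all these piles are below $F^{3/4}$, or (S1) and (S2) apply to one of them. So (W1) excludes the birth. Hence $s>\tau_0+2\tau$. If 3 failed, (S2) would similarly give $m_{\lfloor s\rfloor-\tau}(e,u)\le2F$. Then (W2) would give $\zeta_{\lfloor s\rfloor}(e)\le F/4$, making the birth fast.

Give each regular life a parent, namely a life containing a blockade as in 3. By 1, the parent ends before the child is born. All other lives are **roots**. If a regular parent and its child sit at different edges, then 1 and slowness show that their births are at least $\tau_1$ apart. So up to time $2t_0$, each life is within distance $u(2t_0/\tau_1+2)\le t_0$ of its root.

*Two lives in progress at the same time have different roots.* If they are within distance $5r$ and were not both born at time zero, the younger one violates 1. It is then a root, and the older one cannot descend from it.

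Suppose instead that they are farther apart and share a root. Follow both lines of descent forward, locating each line at its most recently born member. Their distance first exceeds $2r+u$ at a regular birth $(e,s)$ in one line, and it is then at most $2r+2u$. The current member of the other line is either in progress, or has a successor born within distance $u$ by time $s+2\tau$. Both cases contradict 2.

Thus $N_s(\mathcal E)$ is at most the number of roots born by time $2t_0$ within distance $t_0$ of $\mathcal E$. There are four kinds of roots.

- Births at time zero are independent and have probability at most $e^{-cF}$.
- By (5), the number of fast births at $e$ is bounded by a function of $G_e$ having a geometric tail of ratio $e^{-cq^3}$. These bounds are independent for edges at distance three or more.
- An S-bad cell contains at most $2rq^3$ slow births, since slow births at one edge are $\tau_1$ apart.
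- A W-bad cell that is not S-bad contains at most $2q^3$ slow births. Indeed 1 holds there, so all its slow births are $\tau_1$ apart.

Separate the four kinds by Hölder's inequality. Apply (4) with $q^{O(1)}$ classes for S-bad cells and $O(1)$ classes for W-bad cells. By Lemmas 10 and 11, each relevant edge or cell contributes a factor at most $1+e^{-cq^3}$. There are at most $Ct_0^2|\mathcal E|$ of them. $\square$

**Removal of blockades** – Define
$$\Lambda=\lfloor(\log F)^{1/20}\rfloor,\quad g=\Lambda^{15},\quad t_k=\Lambda^{4k}t_0,\quad P_k=[t_k,2t_k],\quad L_k=\Lambda^{11}\sqrt{t_k}.$$
For $k\ge1$, partition the edges into **$k$-boxes** of length $L_k$, each $(k+1)$-box being a union of $\Lambda^2$ $k$-boxes. If $I$ is an interval of $k$-boxes, $I^j$ denotes $I$ with $j$ such boxes added at each end.

Let $w=\Lambda\sqrt{t_{k-1}}$ and $\psi_x(y)=w^{-2}(w-|y-x|)_+$. Call $I$ **balanced** if
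$$\sum_i|\langle\psi_x,\sigma^i_s\rangle|\le\epsilon F/4\quad\text{for all }s\in P_{k-1}\text{ and all vertices }x\in w\mathbb Z\text{ of }I.\tag9$$

**Lemma 13** – Let $\mathcal B$ be a finite set of boxes of scales $k\ge2$. The probability that $b^5$ is unbalanced for every $b\in\mathcal B$ is at most $e^{-F|\mathcal B|}$.

*Proof.* For each $b$, fix a function $\psi_b$ from (9), of width $w_b$, and signs $a_{b,i}$. There are at most $(C2^F\Lambda^{12})^{|\mathcal B|}$ choices. If $b$ has scale $k$, stop $\sum_ia_{b,i}\langle\psi_b,\sigma^i_s\rangle$ when it exceeds $\epsilon F/4$ or at time $2t_{k-1}$. Let $Y$ be the sum of these stopped processes.

At each scale the supports have bounded overlap, and the widths grow geometrically with the scale. Hence
$$\Big(\sum_b\psi_b\Big)^2\le C\sum_bw_b^{-2}\mathbf 1\{\psi_b>0\}.$$
For any fixed $\gamma$, this gives $Ee^{2\gamma Y_0}\le\exp(CF|\mathcal B|/\Lambda)$. Moreover, the total drift and the bracket of $Y$ are at most $CZ$. Here $Z=\sum_bJ_b/w_b^2$, and $J_b$ is the busy time up to $2t_{k-1}$ of the edges touching the support of $\psi_b$.

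Apply Lemma 7 successively on $[0,2t_1]$ and on the intervals $[2t_{j-1},2t_j]$, with $\ell=\sqrt{t_j}$ at the $j$th step. The coefficient of an interval of length $\ell$ is a constant times $\sum t_j/w_b^2$. This sum runs over boxes of scale greater than $j$ whose support meets the interval. Each coefficient is at most $C/\Lambda^2$, and their total over all intervals and all $j$ is at most $C|\mathcal B|/\Lambda$. So $Ee^{C'Z}\le\exp(CF|\mathcal B|/\Lambda)$ for any fixed $C'$.

By (3) and Cauchy–Schwarz, $Ee^{\gamma Y_\infty}\le\exp(CF|\mathcal B|/\Lambda)$. Take $\gamma=12/\epsilon$, apply Markov's inequality, and sum over the choices. $\square$

The next lemma is the main step. Let $I$ be an interval of at most eleven $k$-boxes, where $k\ge1$. Its **core** $I^\circ$ is obtained by removing two boxes at each end, and is empty if $I$ is a single box. Let $n=\max_{s\in P_{k-1}}N_s(I^\circ)$.

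**Lemma 14** – For every $I^5$-process started at time $t_{k-1}$, the following implication holds with probability at least $1-C/F$. If

- for at least nine tenths of the times in $P_{k-1}$, all blockades of $I^3$ lie in $I^\circ$, and
- $n=0$ or $I$ is balanced,

then $N_s(I)\le(n-1)_+$ and $R_s(I)\le n+g$ for all $s\in P_k$.

*Proof.* Write $t=t_{k-1}\ge F^{4000}$ and $L=L_k$, and set
$$M=F^6,\quad v_0=F^{300},\quad W=Mv_0,\quad d=t^{0.45},\quad\Delta=t^{0.7}.$$
"Typically" means outside an event of probability at most $C/F$. We never condition on the hypotheses of the implication.

*Step 1: few tokens are involved.* By Lemma 7 with $\ell=\sqrt t$, the number of busy edges of $I^3$, averaged over $P_{k-1}$, is typically at most $C_1F\Lambda^{13}$. Call $s\in P_{k-1}$ admissible if all blockades of $I^3$ lie in the core and at most $10C_1F\Lambda^{13}$ edges of $I^3$ are busy. Under the first hypothesis, at least eight tenths of the times are admissible. Let $S_0$ be the first one.

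By Lemma 8, typically at most $F^3$ tokens visit $I^2$ during $[S_0,2t_k]$, apart from those frozen in the core at time $S_0$. Let $T^*$ be the time at which $F^4$ tokens have been killed in $I^2$ since $S_0$. From $T^*$ on, $I$ contains at most $\theta n+F^3-F^4$ tokens, so both conclusions hold.

We may therefore assume $T^*>t_k$. In what follows, we stop at $T^*\wedge2t_k$, or as soon as a bound already obtained fails.

Call a token a **walker** once it has been active in $I^2$ after $S_0$. There are at most $F^3+\theta F^4\le M$ walkers. Each stays within $L/10$ of the place where it became a walker, except with total probability $CM\exp(-c\Lambda^{22})\le1/F$. In particular, every token that visits $I^1$ stays in $I^2$ throughout.

*Step 2: a quiet time.* By Lemma 9, the mean time in $P_{k-1}$ during which two active walkers are within distance $d$ is at most $CF^{13}t^{0.95}$.

Whenever an active token of $I^1$ is within distance $d$ of a blockade, some token is killed in $I^2$ during the next $Fd^2$ units of time with probability at least $c$. Indeed, with probability at least $c$ its free walk reaches the blockade within time $d^2$ without leaving $I^2$. By then the token has been killed or frozen, or the blockade has been broken. So this situation lasts a mean total time at most $CF^5d^2$.

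Typically, then, there is an admissible time at which every active token of $I^1$ is farther than $d$ from all other tokens. Let $S$ be the first such time. We have $R_S(I^1)\le n+C\Lambda^{13}$. Lemma 8 now gives, typically, $R_s(I)\le n+g$ for all later $s$.

*Step 3: new blockades appear only near old ones.* Let $S'$ be $S$ or the time of a later break in $I^2$. There are at most $M$ such stopping times. Typically, for all of them and all $v\ge v_0$:

- **(a)** during $[S',S'+v]$, each walker spends at most $v^{0.6}$ units of time active and sharing its edge with another walker;
- **(b)** no four walkers that have been active and in $I^2$ throughout $[S',S'+v]$ share an edge at time $S'+v$;
- **(c)** no walker moves farther than $v_0$ during $[S',S'+v_0]$.

For (a), apply Lemma 9 and Markov's inequality at dyadic values of $v$. The failure probability is at most $CM^3Fv_0^{-0.1}$. Statement (c) is a Poisson tail bound.

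For (b), let $v\in[V,2V]$ with $V=2^jv_0$. By (a), each of the four walkers lags at most $2V^{0.6}$ behind its free walk. Except with probability $CV\exp(-cV^{0.02})$, a free walk moves at most $V^{0.31}$ in each subinterval of $[0,2V]$ of length $4V^{0.6}$. A meeting therefore forces four independent walks to lie within $2V^{0.31}$ of each other at one of $CV^{0.4}$ grid times in $[V,2V]$. This has probability at most $CV^{0.4}(V^{-0.19})^3=CV^{-0.17}$. The union bound gives $CM^5v_0^{-0.17}\le1/F$.

Now consider a formation after $S$, within distance $L/2$ of $I$, and pick four tokens on that edge just before it. Let $S'$ be the last time one of them was released by a break, or $S$ if none was released after $S$. By (b) and (c), the formation occurs by time $S'+v_0$ and within distance $v_0$ of their positions at $S'$. The case $S'=S$ is impossible because $d>2v_0$. So the new blockade has a **parent**: a blockade broken at most $v_0$ earlier and at most $v_0$ away.

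Consequently, every blockade in $I$ descends from a blockade $z$ present in the core at time $S$. All descendants of $z$, among which we count $z$, lie in $I_z=[z-W,z+W]$. Put $N=N_S(I)\le n$. If $N=0$ we are done, so assume $N\ge1$.

*Step 4: after the first break in $I$, at most $N-1$ blockades remain.* At time $S$, color the frozen tokens of the core red and the active tokens of $I^1$ green. Let $\alpha_{a,z}$ be the time at which the free walk of a green token $a$, started at time $S$, hits $I_z$. A token passes a blockade only after that blockade has been broken. So for each $a$, only the $M+W$ nearest blockades $z$ on either side matter, which leaves at most $F^{313}$ pairs $(a,z)$.

Typically, for all these pairs,
$$\text{the free walk of }a\text{ covers }I_z\text{ by time }\alpha_{a,z}+\Delta,\qquad|\alpha_{a,z}-\alpha_{a',z'}|>3\Delta\ \text{ for }a\ne a'.\tag{10}$$
Indeed, an instance of the first statement fails with probability at most $CW/\sqrt\Delta$. An instance of the second fails with probability at most $C\Delta/d^2=Ct^{-0.2}$, since a hitting time from distance at least $d/2$ has density at most $C/d^2$.

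The rest of this step is pathwise. Recolor a green token $a$ red when it first enters some $I_z$ such that a descendant of $z$ is present at that time or later. Every token frozen in $I$, or killed in a break or formation in $I$, is then red. A token that gets recolored stays in $I$, so it has been active from $S$ until its recoloring. The recoloring happens at its first visit to $I_z$. By (a), it occurs at a time
$$s_a\in[S+\alpha_{a,z},\,S+\alpha_{a,z}+\Delta].$$
By (10), the intervals $T_a=[S+\alpha_{a,z}-\Delta,\,S+\alpha_{a,z}+2\Delta]$ are disjoint.

We claim that a red token is killed during each completed interval $T_a$.

- Suppose that a descendant of $z$ is present at time $s_a$. By the end of $T_a$, the token $a$ has been killed, or frozen, or has covered $I_z$ while active. In the last case, that descendant has been broken. Each case kills a red token.
- Otherwise, a descendant of $z$ is present only later. By Step 3, one is formed within time $v_0$ after $s_a$, and this kills a red token.

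Now consider a formation in $I$ at time $s$. Each recoloring whose interval ended before $s$ is offset by a red kill in that interval. At most one other recoloring has occurred by time $s$, and then $s\in T_a$ and $s\ge s_a$. In that case $T_a$ contains two red kills by time $s$: one at the formation and one at the break of its parent. If there is no such recoloring, the kill at time $s$ is an additional one.

In both cases at most $\theta N-1$ red tokens remain. So $N_s(I)\le N-1$ after every formation in $I$, and hence at all times after the first break in $I$.

*Step 5: a break occurs in $I$ before $t_k$.* Condition on the past at time $S$, and assume that the inequality in (9) holds at that time. Let $z=(x,x+1)$ be the rightmost blockade of $I$. Choose $T$ uniformly in $[t_k/2,t_k]$, independently of everything else.

Let $p^-_v$ and $p^+_v$ be the laws at time $v$ of rate one random walks started from $x$ and $x+1$. These walks cannot cross the blockades present at time $S$, and are killed on leaving $I$. The trigonometric eigenfunction expansion on an interval gives $|\nabla p^\pm_v|\le C/(1+v)$ inside their intervals, uniformly in the length. Also $p^+_v$ is nonincreasing to the right of $z$, and at most $C/\sqrt v$. Set
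$$m_i^\pm(s)=\langle p^\pm_{T-s},\sigma^i_s\rangle,\qquad S\le s\le T.$$

By Step 3, the set of blockades in $I$ does not change before the first break there. If all active particles jumped at rate one, the $m_i^\pm$ would until then be martingales, apart from terms at the ends of $I$. Summed over $i$ and integrated in time, those terms are at most $CF$ times the killing probability. They are therefore at most $CF\exp(-c\Lambda^{22})$.

Each active token of $I$ that is not alone on its edge adds a drift of absolute value at most $C/(1+T-s)$. By (a), the integral of these drifts, averaged over $T$, is at most $CMt_k^{-0.4}\log t_k$. So typically the total absolute drift of all the $m_i^\pm$ stays below one until the first break. Stop the process if it reaches one.

The $2F$ processes $m_i^\pm$ are bounded by one and have no common jumps. The martingale parts of the products $m_i^+m_i^-$ are therefore orthogonal and bounded by three. By Chebyshev's inequality, their sum is typically at most $\epsilon F$ in absolute value.

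Extend $p=p^+_{T-S}$ by zero. It differs from its linear interpolation $\sum_{y\in w\mathbb Z}w\,p(y)\psi_y$ by at most $Cw/\sqrt{t_k}=C/\Lambda$ in $\ell^1$. So (9) gives $\sum_i|m_i^+(S)|\le\epsilon F/2$. If no break has occurred by time $T$, we typically get
$$F-2\zeta_T(z)=\sum_im_i^+(T)\,m_i^-(T)\ge-3\epsilon F/2-1.$$
This contradicts $\zeta_T(z)>\theta\ge(1/2+\epsilon)F$. Together with Step 4, it proves the lemma. $\square$

To start the induction on scales, we also need a tail bound on the number of tokens. For a $1$-box $b$, let $\bar n_b$ be the time average of $N_s(b^3)$ over $P_0$, and let
$$Y_b=\Big(\max_{s\in P_1}R_s(b)-g-20\bar n_b\Big)_+.$$

**Lemma 15** – For every fixed $D$, $E\exp(D\Lambda Y_b)=1+o(1)$, uniformly over $b^5$-processes started at time $t_0$.

*Proof.* Let $y$ be the average number of busy edges of $b^3$ over $P_0$. Lemma 7 with $\ell=\lfloor\sqrt{t_0}/\Lambda\rfloor$ gives
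$$P(y>x)\le\exp(-c\Lambda^2x)\quad\text{for }x\ge y_0:=CF\Lambda^{14}.$$
For at least eight tenths of the times in $P_0$, the interval $b^3$ has at most $10\bar n_b$ blockades and $10y$ busy edges. At these times $R(b^3)\le10\bar n_b+10y$, which is at most $20\bar n_b$ if $y\le y_0\le\bar n_b$.

Suppose that $y,\bar n_b\le y_0$, and start at the first time when $R(b^3)\le20y_0$. By Lemmas 8 and 9, the following hold during the rest of $P_0$, outside an event $\Omega$ of probability at most $e^{-F^2}$. At most $F^3$ tokens visit $b^2$, and each pair of them shares a busy edge there for at most $t_0^{0.6}$ units of time. So at one of the times above, every busy edge of $b^2$ has a single token. At that time $R(b^1)\le10\bar n_b+g/2$.

Take a cutoff $\phi$ equal to one on $b$ and supported in $b^1$. In all cases,
$$Y_b\le10y\,\mathbf 1\{y>y_0\}+10y_0\mathbf 1_\Omega+(O(\phi)/\theta-g/2)_+.$$
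The tail bounds above and Lemma 8 finish the proof. $\square$

**Peierls argument across scales** – A $k$-box $b$ is **occupied** if $N_s(b)\ge1$ or $R_s(b)>g$ for some $s\in P_k$. We define **bad** boxes as follows.

- A $1$-box is bad if $\bar n_b>1/10$, or if the implication in Lemma 14 fails for $I=b$. Thus occupied $1$-boxes are bad.
- For $k\ge2$, a $k$-box is bad if $b^5$ is unbalanced, or if the implication fails for $I=b$ or $I=b^5$.

At each scale $k\ge2$, fix a partition of unity by cutoffs $\phi_b$ supported in $b^1$. Let $O_b=O(\phi_b)/\theta$, computed over $[2t_{k-1},2t_k]$. The **cost** of a box is
$$X_b=\Lambda^{17}\mathbf 1\{b\text{ bad}\}+\begin{cases}20\bar n_b+Y_b&\text{if }k=1,\\(O_b-g)_+&\text{if }k\ge2.\end{cases}$$

**Lemma 16** – For every finite set $\mathcal B$ of boxes, $E\exp(\Lambda\sum_{b\in\mathcal B}X_b)\le2^{|\mathcal B|}$.

*Proof.* Bound the sum by three groups of terms, and apply Hölder's inequality with exponent three.

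The first group consists of $Y_b$, $(O_b-g)_+$ and the terms due to failures of Lemma 14. These depend on the window $b^{10}\times[t_{k-1},2t_k]$. Use (4) with $44$ classes, given by the parity of $k$ and the position of $b$ modulo $22$. Each factor is $1+o(1)$ by Lemmas 8, 14 and 15, since $e^{C\Lambda^{18}}/F\to0$.

The second group consists of the terms due to unbalanced intervals. By Lemma 13, its exponential moment is at most $(1+e^{3\Lambda^{18}-F})^{|\mathcal B|}$.

The third group consists of the terms involving $\bar n_b$. Their sum is at most $C\Lambda^{17}\max_{s\le2t_0}N_s(\mathcal E)$, where $\mathcal E$ is the union of $b^3$ over the $1$-boxes in $\mathcal B$. Since $C\Lambda^{18}\le q$ and $|\mathcal E|\le t_0|\mathcal B|$, Lemma 12 applies. $\square$

**Lemma 17** – Almost surely, no edge is a blockade at all sufficiently large times.

*Proof.* We define islands recursively. Mark the $k$-boxes that are occupied, and those that meet a $(k-1)$-island containing an occupied box. The **$k$-islands** are the connected components of the union of $b^8$ over marked boxes $b$. They are finite almost surely. Indeed, by ergodicity there are arbitrarily long intervals, in both directions, that contain no particle up to time $2t_k$.

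The **children** of a $k$-island $K$ are the $(k-1)$-islands inside it that contain an occupied box. Write $|K|$ for the number of $k$-boxes in $K$, and $\beta(K)$ for the number of bad ones. If $b\subset K$ is occupied but not bad, Lemma 14 with $I=b$ shows that $b^3$ meets a child. Hence
$$|K|\le17\beta(K)+\sum_{\text{children }K'}\big(24+|K'|/\Lambda^2\big).\tag{11}$$
Call $K$ **simple** if it has no bad box and exactly one child $K'$, with $|K'|\le\Lambda^2$. In this case $|K|\le25$.

Take an island containing an occupied box, and consider the tree formed by it and all its descendants. Let $\mathcal B$ be the set of boxes of these islands, and $\beta$ the number of bad boxes in $\mathcal B$. We show that
$$|\mathcal B|\le C\sum_{b\in\mathcal B}X_b.\tag{12}$$

Every leaf contains a bad box. So the islands with a bad box or at least two children have at most $3\beta$ children in total. Every other nonsimple island has a single child $K'$, which is nonsimple, and has size at most $25|K'|/\Lambda^2$. Summing (11), the total size $\Sigma$ of the nonsimple islands satisfies $\Sigma\le92\beta+25\Sigma/\Lambda^2$. Hence $\Sigma\le100\beta$.

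To count the simple islands, define for a $k$-island
$$n(K)=\max_{s\in P_k}N_s(K),\quad R(K)=\max_{s\in P_k}R_s(K),\quad\omega(K)=\max\{n(K),\,R(K)-16g\}.$$
Let $K$ be simple, and choose a box $b$ meeting its child $K'$, so that $K'\subset b^1$ and $b^8\subset K$. Lemma 14 for single boxes shows that $n(K')\ge1$ and that all occupied boxes of $K$ lie in $b^4$. Lemma 14 with $I=b^5$ then gives $n(K)\le n(K')-1$ and $R(K)\le n(K')+15g$. Therefore
$$\omega(K)\le\omega(K')-1.\tag{13}$$

For an arbitrary island of scale $k\ge2$, the two boxes at either end are unoccupied. The partition of unity thus gives
$$R(K)\le4g+R_{2t_{k-1}}(K)+\sum_{b\subset K}O_b.$$
The $(k-1)$-boxes of $K$ outside its children are unoccupied, and there are at most $\Lambda^2|K|$ children. It follows that
$$\omega(K)\le R(K)\le\sum_{K'}\omega(K')+C\Lambda^{17}|K|+\sum_{b\subset K}X_b.\tag{14}$$
For $k=1$, (14) follows from the definition of $Y_b$.

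Sum (13) over the simple islands of the tree and (14) over the others. Since $\omega\ge0$, the number of simple islands is at most $C\Lambda^{17}\beta+\sum_{\mathcal B}X_b\le C\sum_{\mathcal B}X_b$. This proves (12).

Join each box to its two neighbors and to the box of the next scale that contains it. This graph has degree at most $\Lambda^2+3$, and $\mathcal B$ is connected in it. Suppose that $e$ is a blockade at all times after $t_j$. For every $k>j$, the tree of the $k$-island containing $e$ then has at least $k-j$ boxes, including the $k$-box containing $e$. By (12), Lemma 16 and the standard bound on the number of connected sets, this has probability at most
$$\sum_{m\ge k-j}(\Lambda^2+3)^{2m}\,2^m\,e^{-c\Lambda m}.$$
For large $F$ the series converges, so this bound tends to zero as $k\to\infty$. $\square$

**Clustering** – By (1), each edge undergoes finitely many breaks and formations. By Lemma 17 it is eventually live, so $P(\zeta_t(e)>\theta)\to0$. Lemma 7 with $\ell=\lceil\sqrt t\,\rceil$, together with translation invariance, shows that the probability that $e$ is busy, averaged over $[t,2t]$, is at most $CF/\sqrt t$. Hence $\liminf_tE\zeta_t(e)=0$. Particles are never created, so $E\zeta_t(e)$ is nonincreasing and tends to zero. Finally,
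$$P(\eta_t(x)\ne\eta_t(y))\le|x-y|\,E\zeta_t(e)\longrightarrow0,$$
which proves Theorem 2. $\square$
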